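\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,natbib,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}\textbf{.}}

\begin{document}

\title{The dimension of the frontier in Poissonian coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color two points of $[0,1]^d$ red and blue, then add independent uniform points one at a time, each copying the color of its nearest predecessor. Basdevant, Blanc, Curien and Singh showed that the frontier between the colors has Hausdorff dimension in $]d-1,d[$, and left open whether this dimension is deterministic. We prove that the Hausdorff and Minkowski dimensions of the frontier both equal $d-\chi_d$ almost surely, where $\chi_d$ is a coalescence exponent that does not depend on the initial points. We also show that $\chi_d=((c_*+o(1))/d)^{d/2}$ as $d\to\infty$, with an explicit constant $c_*\approx3.15$. Finally, we prove that the frontier is not a countable union of curves.
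\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\geq2$ and two distinct seeds in $Q=[0,1]^d$, a red one $R_0$ and a blue one $B_0$. Independent uniform points are added to $Q$ one after the other, and each receives the color of the nearest earlier point. Write $\mathcal R_\infty$ and $\mathcal B_\infty$ for the closures of the sets of red and blue points. The \emph{frontier} is $\F=\mathcal R_\infty\cap\mathcal B_\infty$.

\medskip

This process was studied by \citet{Pre} and \citet{Ald}. Preater proved that the frontier is Lebesgue-negligible, and Aldous conjectured that the boundaries between colors have a non-random fractal dimension. As far as we know, the strongest result on the dimension is \citet[Theorem 1.1]{BBCS}: for any seeds,
\begin{equation}\label{eq:BBCS}
d-1<\dim_H\F<d\quad\text{almost surely.}
\end{equation}
That paper leaves the zero--one law for $\dim_H\F$ open, and does not locate the dimension within the interval. Other recent work concerns the underlying genealogical tree \citep{LM,Cas} and the analogous coloring of regular trees \citep{BS}. Our first result confirms Aldous' prediction for the model above. We write $\dim_M$ for the Minkowski dimension.

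\begin{theorem}[The dimension is deterministic]\label{thm:dim}
For each $d\geq2$ there is a constant $\chi_d\in{]0,1[}$, independent of the seeds, such that almost surely, for every open set $O$ that meets $\F$,
\[\dim_H(\F\cap O)=\dim_M(\F\cap O)=d-\chi_d.\]
Moreover, the non-coalescence probability of Definition \ref{def:h} satisfies $h(\delta)=\delta^{\chi_d+o(1)}$ as $\delta\to0$.
\end{theorem}

Our second result gives the sharp behavior of this constant in high dimension. The frontier turns out to be superexponentially close to full dimension.

\begin{theorem}[High dimension]\label{thm:high}
As $d\to\infty$,
\[\chi_d=\left(\frac{c_*+o(1)}{d}\right)^{d/2},\quad\text{where}\quad c_*=2e^2\ln2\cdot\exp\left(-2\int_0^1\frac{1-2^{-u}}{u}\,\mathrm du\right)\approx3.15.\]
\end{theorem}

The proofs have three parts.

\begin{itemize}
\item \textsc{Upper bound}\textbf{.} A ball can meet the frontier only if the ancestral lines started in it fail to coalesce nearby. A first moment computation then bounds the Minkowski dimension.
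\item \textsc{Lower bound}\textbf{.} We follow the classical scheme of a second moment estimate and a zero--one law, see e.g.\ \citet{NW}. This usually requires up-to-constants estimates, as in \citet{Gao} for loop soups. We avoid them by working at scales where $h(\delta)\delta^{-\gamma}$ nearly breaks a record, a standard pigeonhole device. We obtain a local configuration that produces the right dimension with positive probability, and we show that the coloring can recreate it near any point of the frontier.
\item \textsc{High dimension}\textbf{.} We explore two ancestral lines with the excluded area process of \citet{Ald}. For large $d$ they behave like independent random walks, typically $\sqrt d$ steps apart, and coalescence is a large deviation. We bound its rate from above by Fourier analysis and from below by a submartingale.
\end{itemize}
The bounds \eqref{eq:BBCS} are used to show that $0<\chi_d<1$. We do not reprove them.

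\medskip

\textbf{The frontier is not a union of curves.}
Open question 1.2 of \citet{BBCS} asks whether, for $d=2$, the frontier is a countable union of curves. The answer is negative, because the islands found by \citet[Theorem 3]{Pre} occur at all scales.

\begin{theorem}[Dust]\label{thm:dust}
For every $d\geq2$, almost surely, the points $z$ such that $\{z\}$ is a connected component of $\F$ form an uncountable dense subset of $\F$. In particular, $\F$ is not a countable union of curves.
\end{theorem}

\textbf{What remains open.}
We do not determine $\chi_d$ for any fixed $d$. Simulations by Barthelemy, reported in \citet{AldWeb}, suggest $2-\chi_2\approx1.26$. We do not decide whether the non-trivial components of $\F$ are curves, and we do not treat the segment model of \citet{BBCS}.

\begin{open}
What is $\chi_2$? Does $h(\delta)\delta^{-\chi_d}$ have a positive and finite limit?
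\end{open}

\section{Ancestral lines and upper bound on the dimension}

Balls $B(x,r)$ are open, $|A|$ is the volume of a set $A$, and $\upsilon_d=|B(0,1)|$. Until the end of Subsection \ref{sec:two}, the constants $c,C>0$ may depend on $d$ and on fixed parameters. We write $\chi=\chi_d$.

\subsection{Key lemma}\

\textbf{Poissonization.}
Let $\Lambda$ be a Poisson process of unit intensity on ${]0,\infty[}\times\R^d$. We call its points \emph{drops}, identify each with its position, and call the first coordinate its birth time. Let $\Lambda_t$ be the set of drops born by time $t$. The coloring is built from the drops in $Q$, taken in order of birth.

The \emph{parent} of a drop $x$ is the nearest older drop in $\R^d$. The \emph{search ball} of $x$ is the closed ball centered at $x$ with the parent on its boundary. The \emph{line} of $x$ consists of $x$, its parent, its grandparent, and so on. Its first member in $\Lambda_t$ is the \emph{time-$t$ ancestor} of $x$.

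Our first lemma says that lines are short. Its proof is a variant of the chain-counting arguments of \citet[Theorem 1]{Pre} and \citet[Lemma 2.1]{BBCS}. Given a bounded set $V$, a time $s>0$ and $L\geq1$, put
\[\Delta=C_0L^{d+1}s^{-1/d},\]
where $C_0=C_0(d)$ is fixed in the proof. Let $V'$ and $V^+$ be the $\Delta/2$- and $\Delta$-neighborhoods of $V$. A set is \emph{well spread} if it comes within distance $Ls^{-1/d}$ of every point of $V'$.

\begin{lemma}\label{lem:short}
There is an event $\mathcal L$, determined by the drops born in $V^+$ after time $s$, with the following property. Suppose that $\mathcal L$ holds and that the points present at time $s$ are well spread. Then along the line of any drop in $V$, up to its arrival at a point present at time $s$, the search radii add up to at most $\Delta/4$. This holds for any configuration at time $s$ and any drops outside $V^+$.

Moreover, call $V$ \emph{tame} if $\mathcal L$ holds and $\Lambda_s\cap V^+$ is well spread. Then
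\[\P(V\text{ is not tame})\leq Cs|V^+|e^{-cL^2}.\]
\end{lemma}

\begin{proof}
For $k\geq0$, set $s_k=2^ks$, $r_k=(L+k)s_k^{-1/d}$ and $n_k=\lceil e^2\upsilon_d(L+k)^d\rceil$. Choose $C_0$ so that $\sum_kn_kr_k\leq\Delta/4$ for all $L\geq1$. Let $\mathcal L$ be the event that:
\begin{itemize}
\item[(a)] for each $k\geq1$, every point of $V'$ is within $r_k$ of a drop born in $]s_{k-1},s_k]$;
\item[(b)] for no $k\geq0$ is there a sequence of $n_k+1$ drops in $V'$, with decreasing birth times in $]s_k,s_{k+1}]$ and consecutive distances at most $r_k$.
\end{itemize}
As long as a line stays in $V'$, its members born in $]s_k,s_{k+1}]$ have search radius at most $r_k$. This follows from (a) if $k\geq1$, and from the hypothesis at time $s$ if $k=0$. By (b), there are at most $n_k$ such members. The radii thus add up to at most $\Delta/4$, so a line started in $V$ does stay in $V'$.

We can cover $V'$ by $Cs_k|V^+|$ balls of radius $r_k/2$ contained in $V^+$. Hence (a) fails at rank $k$ with probability at most $Cs_k|V^+|e^{-c(L+k)^d}$. The same bound with $k=0$ applies to the event that $\Lambda_s\cap V^+$ is not well spread. The expected number of sequences in (b) is at most
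\[s_k|V^+|\frac{(\upsilon_d(L+k)^d)^{n_k}}{(n_k+1)!}\leq s_k|V^+|e^{-n_k}.\]
Since $(L+k)^d\geq L^2+k^2$, summing over $k$ concludes the proof.
\end{proof}

\subsection{Minkowski dimension: upper bound}

Let $U$ be a ball. A drop is \emph{$U$-settled} if its search ball is contained in $U$. The \emph{$U$-root} of a drop in $U$ is the first member of its line that is not $U$-settled. Roots lie in $U$, and they depend only on the positions and the order of birth of the drops in $U$. Note that
\begin{equation}\label{eq:mono}
\text{if $U\subset U'$, two drops with the same $U$-root have the same $U'$-root.}
\end{equation}

\begin{definition}\label{def:h}
For $\delta<r$, let $A(z;\delta,r)$ be the event that two drops in $B(z,\delta)$ have distinct $B(z,r)$-roots. For $\delta\geq r$, let it be the sure event. Set $h(\delta)=\P(A(0;\delta,1))$. A number $\alpha\geq0$ is \emph{admissible} if $\sup_{x>0}h(x)x^{-\alpha}<\infty$, and $\chi$ is the supremum of the admissible numbers.
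\end{definition}

By scaling, $\P(A(z;\delta,r))=h(\delta/r)$.

\begin{proposition}\label{prop:upper}
We have $\chi<1$, and almost surely the upper Minkowski dimension of $\F$ is at most $d-\chi$.
\end{proposition}

\begin{proof}
Let $\Sigma=\partial Q\cup\{R_0,B_0\}$, let $z\in Q$ and put $r=\dist(z,\Sigma)$. A $B(z,r)$-settled drop has the color of its parent, so drops with the same $B(z,r)$-root have the same color. Therefore
\begin{equation}\label{eq:hit}
\P(\dist(z,\F)<\delta)\leq h\big(\delta/\dist(z,\Sigma)\big).
\end{equation}
Let $\alpha<1$ be admissible. Since $\dist(\cdot,\Sigma)^{-\alpha}$ is integrable on $Q$, the $\delta$-neighborhood of $\F$ in $Q$ has expected volume at most $C\delta^\alpha$. By Markov's inequality and the Borel--Cantelli lemma along $\delta=2^{-n}$, the upper Minkowski dimension is at most $d-\alpha$ almost surely. Letting $\alpha$ tend to $\min(\chi,1)$ gives the bound $d-\min(\chi,1)$. In view of \eqref{eq:BBCS}, this forces $\chi<1$.
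\end{proof}

\section{Lower bound on the dimension}

\subsection{A second moment estimate at record scales}

Fix $\gamma\in{]\chi,1[}$, an admissible $\alpha$, and $\varepsilon\in{]0,1/2[}$. Call $\delta\in{]0,1[}$ a \emph{record} if
\begin{equation}\label{eq:record}
h(x)\leq2h(\delta)(x/\delta)^\gamma\quad\text{for all }x\geq\delta.
\end{equation}
The function $h(x)x^{-\gamma}$ is unbounded, but it is bounded on each interval $[1/n,\infty[$. Taking points where it reaches half of its supremum on these intervals, we see that there are arbitrarily small records.

\begin{lemma}\label{lem:two}
Let $\delta$ be a record, and write $A_z=A(z;\delta,1)$. For all $\rho\in[\delta,1]$,
\[\iint_{z,w\in B(0,2\rho),\ |z-w|\geq\rho}\P(A_z\cap A_w)\,\mathrm dz\,\mathrm dw\leq Ch(\delta)^2\rho^{2d-2\gamma+(1-\varepsilon)^2\alpha},\]
where $C$ does not depend on $\delta$ or $\rho$.
\end{lemma}

\begin{proof}
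Let $s=\rho^{-d}$. Let $\mathcal G$ be the $\sigma$-algebra generated by all drops except those born in $B(0,3\rho)$ after time $s$.

\step{Scales below $\rho$}
Put $r_z=\min(\rho/2,\dist(z,\Lambda_s))$. By \eqref{eq:mono}, we have $A_z\subset A(z;\delta,r_z)$. The balls $B(z,r_z)$ and $B(w,r_w)$ are $\mathcal G$-measurable, disjoint, contained in $B(0,3\rho)$, and empty at time $s$. Given $\mathcal G$, they therefore receive independent fresh Poisson processes. By \eqref{eq:record},
\begin{equation}\label{eq:inner}
\P(A_z\cap A_w\mid\mathcal G)\leq h(\delta/r_z)h(\delta/r_w)\leq4h(\delta)^2r_z^{-\gamma}r_w^{-\gamma}.
\end{equation}
The variable $M=\#(\Lambda_s\cap B(0,3\rho))$ is Poisson with mean $3^d\upsilon_d$, and
\begin{equation}\label{eq:M}
\int_{B(0,2\rho)}r_z^{-\gamma}\,\mathrm dz\leq C\rho^{d-\gamma}(1+M).
\end{equation}

\step{Scales above $\rho$}
We construct $H\in\mathcal G$ that contains $A_z$ for every $z\in B(0,2\rho)$ and satisfies $\P(H)\leq C\rho^{(1-\varepsilon)\alpha}$. We may assume that $\rho$ is small, since otherwise the sure event will do.

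Set $R=\rho^{1-\varepsilon}$, and apply Lemma \ref{lem:short} to $V=\{R\leq|x|\leq3R\}$ with $L=\ln(1/\rho)$. Then $\Delta\leq R/2$, and $V^+$ misses $B(0,3\rho)$. So the event that $V$ is tame belongs to $\mathcal G$, and it fails with probability at most $C\rho$.

Suppose that $V$ is tame. A drop born in $B(0,R)$ after time $s$ has an older drop within distance $2R$, so its search ball lies in $B(0,3R)$. A line can thus leave $B(0,R)$ only by entering $V$, after which Lemma \ref{lem:short} applies. Hence lines started in $B(0,3\rho)$ keep their search balls in $B(0,4R)$ until they reach $\Lambda_s$.

On $A_z$, two drops in $B(0,3\rho)$ have distinct $B(0,1/2)$-roots, by \eqref{eq:mono}. If $V$ is tame, so do their time-$s$ ancestors. We can therefore take for $H$ the event that $V$ is not tame, or that two drops of $\Lambda_s\cap B(0,4R)$ have distinct $B(0,1/2)$-roots. It belongs to $\mathcal G$, and $\P(H)\leq C\rho+h(8R)\leq C\rho^{(1-\varepsilon)\alpha}$.

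\medskip

By \eqref{eq:inner} and \eqref{eq:M}, the integral in the statement is at most $Ch(\delta)^2\rho^{2d-2\gamma}\,\E[\mathbf 1_H(1+M)^2]$. By H\"older's inequality, the expectation is at most $C\,\P(H)^{1-\varepsilon}$.
\end{proof}

The next definition describes the local configurations that the coloring will be able to recreate.

\begin{definition}
A \emph{template} is a triple $(a,b,U)$, where $U$ is a ball and $a,b\in U$ satisfy $\dist(a,\partial U)<|a-b|$. Place $a$ and $b$ at time $0$, let drops fall in $U$, and define parents and search balls in this configuration. Let $D_a$ be the set of drops whose line reaches $a$ through $U$-settled drops only, and define $D_b$ likewise. We set $\Phi(a,b,U)=\overline{D_a}\cap\overline{D_b}$.
\end{definition}

\begin{proposition}\label{prop:template}
For every $\beta\in{]0,d-\chi[}$, there is a template with $\P(\dim_H\Phi(a,b,U)\geq\beta)>0$.
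\end{proposition}

\begin{proof}
Choose $\gamma,\alpha,\varepsilon$ so that $\beta<d-2\gamma+(1-\varepsilon)^2\alpha$. In particular $\beta<d-\gamma$.

\step{A measure of finite energy}
For a record $\delta$, let $\mu_\delta$ be the measure with density $\mathbf 1_{A_z}/h(\delta)$ on $B(0,1/4)$. Its expected mass is $|B(0,1/4)|$. We claim that its energy $I_\beta(\mu_\delta)=\iint|z-w|^{-\beta}\mathrm d\mu_\delta\,\mathrm d\mu_\delta$ has bounded expectation.

Pairs with $|z-w|<2\delta$ contribute at most $C\delta^{d-\beta}/h(\delta)$. This is bounded, since \eqref{eq:record} with $x=1$ gives $h(\delta)\geq\delta^\gamma/2$. Next consider pairs with $\rho\leq|z-w|<2\rho$, for a dyadic $\rho\in[\delta,1]$. Each lies in $B(q,2\rho)$ for a set of centers $q\in B(0,3)$ of volume at least $\upsilon_d\rho^d$. Integrating Lemma \ref{lem:two} over $q$, we find that they contribute at most $C\rho^{d-\beta-2\gamma+(1-\varepsilon)^2\alpha}$. This is summable over dyadic $\rho$, which proves the claim.

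The squared mass of $\mu_\delta$ is at most its energy. By the Paley--Zygmund and Markov inequalities, with probability at least $c$, the mass is at least $c$ and the energy at most $C$. So with probability at least $c$, this happens along a sequence of records tending to $0$. A subsequential weak limit is then a non-zero measure of finite energy, by lower semicontinuity. Its support $K\subset\overline{B(0,1/4)}$ has Hausdorff dimension at least $\beta$, by the energy method \citep{BP}.

\step{Extracting a template}
Let $U=B(0,1/2)$. By Lemma \ref{lem:short} with $L=\ln s$, almost surely $B(0,1/3)$ is tame at some time $s$ for which $\Delta<1/6$. The drops in $B(0,1/3)$ then have their $U$-roots in the finite set $\Lambda_s\cap U$.

Let $z\in K$ be a point that is not a drop. By the definition of $\mu_\delta$ and \eqref{eq:mono}, there are drops $x_n,y_n\to z$ with distinct $U$-roots. Their birth times tend to infinity. After passing to a subsequence and exchanging the two sequences if needed, we may assume that all the $x_n$ have the same root $a$, and that the root of $y_n$ is older than $a$. We may also assume that the first member $b$ of the line of $y_n$ that is older than $a$ does not depend on $n$. It lies in $U$.

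As $a$ is not $U$-settled and $b$ is older than $a$, we have $\dist(a,\partial U)\leq|a-b|$. Almost surely, equality holds for no pair of drops, so $(a,b,U)$ is a template. Now delete all drops older than $a$, except $b$. This does not change the line of $x_n$ up to $a$, nor that of $y_n$ up to $b$. Hence $z$ belongs to the set $\Phi(a,b,U)$ built from the drops born after $a$.

There are finitely many possible pairs $(a,b)$. So with positive probability, one of these sets has dimension at least $\beta$. The proposition follows from the strong Markov property at the successive birth times in $U$.
\end{proof}

\subsection{Templates appear everywhere}

We return to the coloring of $Q$, with its natural filtration $(\mathcal H_t)$. A template $(a,b,U)$ \emph{appears} in a set $O$ at a given time if there is a similarity $S$ with $S(U)\subset O\cap Q$, such that the only points present in $S(U)$ are $S(a)$, which is red, and $S(b)$, which is blue. If this happens at a stopping time, then $\F$ contains the image under $S$ of a fresh copy of $\Phi(a,b,U)$.

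\begin{lemma}\label{lem:appear}
Fix a template, a point $z\in Q$ and $\eta>0$. Let $E$ be an event of the coloring. Suppose that there is $p_0>0$ such that $E$ has conditional probability at least $p_0$ at any stopping time at which the template appears in $B(z,30\eta)$. Then $E$ holds almost surely on the event that $\F$ meets $B(z,\eta)$.
\end{lemma}

\begin{proof}
Suppose that $B(z,\eta)$ contains both colors at time $t$. We show that, with conditional probability at least some $c>0$ depending only on the template, the template appears in $B(z,30\eta)$ at a later stopping time. This is enough: if $\F$ meets $B(z,\eta)$, then $\P(E\mid\mathcal H_t)\geq cp_0$ for all large $t$, and L\'evy's zero--one law applies.

\step{Finding an empty region}
Choose a red point $p$ and a blue point $q$, present at time $t$, that minimize
\[|p-q|+\tfrac1{10}\big(|p-z|+|q-z|\big).\]
Put $\rho=|p-q|$. The minimum is at most $2.2\eta$, so $B(p,2\rho)\subset B(z,27\eta)$. By minimality, every blue point $q'$ satisfies
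\[|p-q'|\geq\rho-\tfrac1{10}|q'-q|\geq\rho-\tfrac1{10}(|p-q'|+\rho).\]
So no blue point lies within $0.8\rho$ of $p$. Similarly, no red point lies within $0.8\rho$ of $q$.

Let $m=p+\frac23(q-p)$. Each point of $B(m,\rho/100)$ is within $0.35\rho$ of $q$ and within $0.68\rho$ of $p$. It is therefore at distance at least $0.45\rho$ from the red points and $0.12\rho$ from the blue ones. By convexity, $Q\cap B(m,\rho/100)$ contains a ball $B(o,2c_1\rho)$, with $c_1=c_1(d)>0$.

\step{Placing the points}
Let $S$ be a similarity that maps $U$ onto $B(o,c_1\rho)$, with $S(a)\in[o,p]$. Since $\dist(a,\partial U)<|a-b|$, there is $c_2\in{]0,c_1[}$, depending only on the template, such that the point $a'\in[o,p]$ at distance $c_2\rho$ from $S(U)$ satisfies
\[|S(a)-a'|<|S(a)-S(b)|.\]
Let $p=z_0,z_1,\ldots,z_J=a'$ be equally spaced on $[p,a']$, with $J=\lceil4/c_2\rceil$. These points lie in $Q$, at distance at least $0.12\rho$ from the blue points and at least $c_2\rho$ from $S(U)$.

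Consider the event that the next $J+2$ drops in $Q\cap B(p,2\rho)$ fall within $\varepsilon\rho$ of
\[S(b),\ z_1,\ \ldots,\ z_J,\ S(a),\]
in this order. Here $\varepsilon>0$ is small and depends only on the template. This event has probability at least $(\varepsilon/4)^{d(J+2)}$. Drops outside $B(p,2\rho)$ are too far away to be parents of these drops. The first drop is blue. The next $J$ are red, because each is closer to the previous red point than to any blue point. The last is red, because it is closer to the drop near $a'$ than to any blue point.

Finally, a similarity $S'$ close to $S$ sends $a$ to the last drop and $b$ to the first. For $\varepsilon$ small, $S'(U)$ lies in $B(o,2c_1\rho)$ and contains no other point.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:dim} and \ref{thm:dust}}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $\beta<d-\chi$. Apply Lemma \ref{lem:appear} to the template of Proposition \ref{prop:template} and the event $\{\dim_H(\F\cap B(z,31\eta))\geq\beta\}$. Do this for all rational $z\in Q$, $\eta$ and $\beta$. We get that almost surely, $\dim_H(\F\cap O)\geq d-\chi$ for every open set $O$ meeting $\F$. With Proposition \ref{prop:upper}, this identifies both dimensions. The upper bound in \eqref{eq:BBCS} then gives $\chi>0$.

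It remains to study $h$. By definition, $h(\delta)\leq\delta^{\chi-o(1)}$. As $\dim_H\F>d-1$, some ball $O\subset Q$ at positive distance from $\Sigma$ meets $\F$ with positive probability. Let $\varepsilon>0$. On that event, the $\delta$-neighborhood of $\F\cap O$ has volume at least $\delta^{\chi+\varepsilon}$ for all small $\delta$. By \eqref{eq:hit}, its expected volume is at most $Ch(C\delta)$. Hence $h(\delta)\geq c\delta^{\chi+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dust}]
Take the template $U=B(0,1)$, $b=0$, $|a|=0.9$. Suppose that it appears, and normalize space and time accordingly. Apply Lemma \ref{lem:short} to $V=\{0.5\leq|x|\leq0.7\}$ with $L=\ln s$, and fix $s$ so large that $\Delta\leq0.1$ and $\P(\mathcal L)\geq1/2$.

Choose a finite sequence in the shell $\{0.3\leq|x|\leq0.9\}$ that starts at $a$, has steps of length at most $0.05$, and comes within $Ls^{-1/d}/2$ of every point of the shell. With positive probability, the drops born in $U$ by time $s$ form a tiny perturbation of this sequence, with $a$ omitted. They are then all red, whatever happens outside $U$, and they are well spread. If the independent event $\mathcal L$ also holds, then $V$ never contains a blue point.

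In that case, $\F$ misses the sphere of radius $0.6$. The ball $B(0,0.6)$ is connected, is covered by the closed sets $\mathcal R_\infty$ and $\mathcal B_\infty$, and meets both of them, so it meets $\F$. Thus $\F\cap B(0,0.6)$ is a non-empty subset of $\F$ that is both open and closed in $\F$.

By Lemma \ref{lem:appear}, almost surely every open set meeting $\F$ contains such a subset. For each $n$, the union $G_n$ of those with diameter less than $1/n$ is therefore open and dense in $\F$. Every point of $\bigcap_nG_n$ is a connected component of $\F$. By Theorem \ref{thm:dim}, the compact set $\F$ has no isolated point. Baire's theorem then shows that $\bigcap_nG_n$ is dense and uncountable. A countable union of curves has only countably many components.
\end{proof}

\section{Asymptotics in high dimension}

\subsection{Two lines explored backwards in time}\label{sec:two}

For $\tau\geq0$, put $t(\tau)=e^{-\tau}/\upsilon_d$ and $\ell(\tau)=e^{\tau/d}$. A ball of radius $\ell$ thus contains on average one drop of $\Lambda_t$. Add to $\Lambda$ two drops at positions $x_0\neq y_0$, with independent birth times uniform on $]0,t(0)[$. Let $x_\tau$ and $y_\tau$ be their time-$t(\tau)$ ancestors, and set
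\[X_\tau=x_\tau-y_\tau,\qquad\zeta=\inf\{\tau:X_\tau=0\},\qquad\pi_r(\tau)=\P(\zeta>\tau)\quad\text{for }r=|X_0|.\]

\begin{lemma}\label{lem:link}
Let $\lambda>0$.
\begin{enumerate}
\item If there is $K>0$ such that $\pi_r(\tau)\geq ce^{-\lambda\tau}$ for all $r\geq K$ and $\tau\geq0$, then $\chi\leq d\lambda$.
\item If $\pi_r(\tau)\leq Ce^{-\lambda\tau}$ for all large $\tau$ and all $r\leq e^{\sqrt\tau}$, then $\chi\geq d\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_K$ be the number of ordered pairs in $\Lambda_{t(0)}\cap B(0,K)$ with distinct time-$t(\tau)$ ancestors. By the Mecke formula \citep{LP},
\[\E N_K=t(0)^2\iint_{B(0,K)^2}\pi_{|x-y|}(\tau)\,\mathrm dx\,\mathrm dy.\]

(1) We have $\E N_K\geq ce^{-\lambda\tau}$, and $N_K$ is at most the square of a Poisson variable that does not depend on $\tau$. By H\"older's inequality, $\P(N_K>0)\geq e^{-(\lambda+o(1))\tau}$. Now let $\rho=\dist(0,\Lambda_{t(\tau)})$. Every $B(0,\rho)$-root is born after $t(\tau)$, so $N_K>0$ implies $A(0;K,\rho)$. Conditioning on $\Lambda_{t(\tau)}$, we get for every admissible $\alpha$
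\[\P(N_K>0)\leq\E\,h(K/\rho)\leq C\,\E\rho^{-\alpha}\leq Ce^{-\alpha\tau/d}.\]
Hence $\alpha\leq d\lambda$.

(2) Apply Lemma \ref{lem:short} to $V=B(0,1)$ with $L=\tau$, once at time $t(0)$ and once at time $t(\tau)$. Put $K=C\tau^{d+1}$ and $\rho=Ke^{\tau/d}$. Outside an event of probability $Ce^{-c\tau^2}$, the lines started in $V$ reach $\Lambda_{t(0)}$ inside $B(0,K)$, and are $B(0,\rho)$-settled until they reach $\Lambda_{t(\tau)}$. Then $A(0;1,\rho)$ implies $N_K>0$. Hence $h(1/\rho)\leq Ce^{-c\tau^2}+CK^{2d}e^{-\lambda\tau}$, and Theorem \ref{thm:dim} gives the result.
\end{proof}

We now recall the exploration of \citet[Sections 2 and 3]{Ald}. Let $\cC_\tau$ be the union of the interiors of the search balls used by the two lines up to $\tau$. For $\tau<\zeta$, condition on the exploration so far. The drops born before $t=t(\tau)$ then consist of $x_\tau,y_\tau\notin\cC_\tau$, with independent uniform birth times, and of an independent Poisson process on ${]0,t[}\times\cC_\tau^c$. Indeed, finding a parent reveals only its position and the absence of older drops in a ball.

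So each of the two particles jumps at rate $1$. When $x$ jumps, the nearest Poisson point $z$ has density
\begin{equation}\label{eq:q}
q(z)=t\exp\big(-t|B(x,|z-x|)\setminus\cC|\big)\mathbf 1_{z\notin\cC}.
\end{equation}
If $|z-x|<|X|$, then $x$ moves to $z$. Otherwise the two lines merge. Jumps of $y$ are symmetric. We attach to the jump the mark $t|B(x,|z-x|)\setminus\cC|$, a standard exponential variable independent of the past. Extended independently after $\zeta$, the jump times and marks $(\tau_i,E_i)$ form a marked Poisson process of rate $2$.

A \emph{free step} of scale $\ell$ is a vector $Z=\ell E^{1/d}\Theta$, where $E$ is standard exponential and $\Theta$ is independent and uniform on the unit sphere. Its density is $f_\ell(u)=\upsilon_d^{-1}\ell^{-d}e^{-(|u|/\ell)^d}$. By \eqref{eq:q},
\begin{equation}\label{eq:qlow}
q(z)\geq f_\ell(z-x)\mathbf 1_{z\notin\cC}.
\end{equation}

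\subsection{The explored region is negligible}

From now on $d$ is large, the constants $c,C$ are absolute, and error terms depend only on $d$. We write
\[m_d=(c_*/d)^{d/2},\qquad\Ein(w)=\int_0^w\frac{1-e^{-v}}v\,\mathrm dv,\qquad\text{so that}\quad c_*=2e^2\ln2\cdot e^{-2\Ein(\ln2)}.\]
The explored region is controlled by
\[W_\tau=\sum_{\tau_i\leq\tau}(1+E_i)e^{-(\tau-\tau_i)/2d}.\]
Let $\tau_j\leq\min(\tau,\zeta)$. The $i$-th search ball adds a volume at most $E_i/t(\tau_i)$ to $\cC$, so
\begin{equation}\label{eq:vol}
t(\tau)|\cC_{\tau_j}|\leq\sum_{i\leq j}E_ie^{-(\tau-\tau_i)}\leq W_\tau e^{-(\tau-\tau_j)/2}.
\end{equation}
The radii $r_j$ of the search balls therefore satisfy
\begin{equation}\label{eq:radii}
r_j\leq\ell(\tau)W_\tau^{1/d}e^{-(\tau-\tau_j)/2d}\qquad\text{and}\qquad\sum_{\tau_j\leq\min(\tau,\zeta)}r_j\leq\ell(\tau)W_\tau^{1+1/d}.
\end{equation}

Put $T=d^2$, and let $\xi_n$ be the sum of the $1+E_i$ over $\tau_i\in{](n-1)T,nT]}$. These variables are i.i.d., and
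\begin{equation}\label{eq:xi}
\E e^{\xi_1/2}=e^{2T(2\sqrt e-1)}\leq e^{5d^2},\qquad\text{hence}\qquad\P(\xi_1>d^3)\leq e^{-d^2}.
\end{equation}
We call $\tau$ \emph{calm} if $\tau<\zeta$ and $W_\tau\leq d^4$. If $\xi_1,\ldots,\xi_n\leq d^3$, then $W\leq3d^3$ on $[0,nT]$.

\begin{lemma}\label{lem:calm}
Let $\eta=e^{-d/8}$ and $\ell'=(1-\eta)^{-1/d}\ell$. At a calm time:
\begin{enumerate}
\item $\cC$ is the union of at most $d^5$ balls of radius at most $1.01\ell$ and a set of volume at most $e^{-9d}/t$;
\item a free step of scale $\ell$ from either particle lands in $\cC$ with probability at most $2\eta$;
\item $q(z)\leq(1+3\eta)f_{\ell'}(z-x)$, and a jump merges the lines with probability at most $(1+3\eta)e^{-(|X|/\ell')^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At most $e^{10}d^4$ jumps took place in $[\tau-20d,\tau]$. Their search balls have volume at most $d^4/t$, hence radius at most $1.01\ell$. By \eqref{eq:vol}, the earlier balls cover a volume at most $d^4e^{-10d}/t$. This proves (1).

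Let $B(w,r')$ be one of the recent balls, so that $|x-w|\geq r'$. By the parallelogram law, every $p\in B(x,r)\cap B(w,r')$ satisfies
\[\left|p-\tfrac{x+w}2\right|^2\leq\tfrac12r^2+\tfrac14r'^2\leq\tfrac34\max(r,r')^2.\]
Put $u=(r/\ell)^d=t|B(x,r)|$. Since $\frac12\ln\frac43>\frac18$, we obtain
\[t|B(x,r)\cap\cC|\leq d^5(3/4)^{d/2}\max(u,d^4)+e^{-9d}\leq\eta(1+u).\]
The probability in (2) equals $\int_0^\infty e^{-u}\,t|B(x,\ell u^{1/d})\cap\cC|\,\mathrm du$, so it is at most $2\eta$. For (3), insert the same bound in \eqref{eq:q} and in the merging probability $\exp(-t|B(x,|X|)\setminus\cC|)$.
\end{proof}

\subsection{Upper bound on the merging rate}

\begin{proposition}\label{prop:highup}
We have $\chi_d\leq m_de^{o(d)}$.
\end{proposition}

\begin{proof}
Let $S_n=\{\zeta>nT\text{ and }\xi_1,\ldots,\xi_n\leq d^3\}$. We will show that, for any starting points,
\begin{equation}\label{eq:LLL}
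\P(S_n)-\P(S_{n+1})\leq\varepsilon\,\P(S_{n-1})\quad\text{for all }n\geq1,\quad\text{with }\varepsilon=m_de^{o(d)}.
\end{equation}
Admit this, and suppose that $|X_0|\geq e^{2d}$. By \eqref{eq:radii}, the lines cannot merge by time $T$ if $\xi_1\leq d^3$, so $\P(S_1)\geq1/2$. An induction, as in the proof of the Lov\'asz local lemma, then gives $\P(S_{n+1})\geq(1-2\varepsilon)\P(S_n)$ for all $n\geq1$. The proposition follows from Lemma \ref{lem:link}(1).

\step{Comparison with free steps}
To prove \eqref{eq:LLL}, condition on the exploration up to time $(n-1)T$, on the event $S_{n-1}$. By \eqref{eq:xi}, it suffices to bound the probability that the lines merge in $]nT,(n+1)T]$ while $\xi_n,\xi_{n+1}\leq d^3$. On this event, there are at most $2d^3$ further jumps before merging, and all times before merging are calm. Apply Lemma \ref{lem:calm}(3) to each jump, integrate over the merging time, and measure lengths in units of $\ell'$ at that time. The probability is then at most
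\[2T(1+3\eta)^{2d^3+1}\sup_{x\in\R^d,\ T'\geq T}\E\,e^{-|x+Y|^d},\qquad\text{where }Y=\sum_ie^{-\theta_i/d}Z_i.\]
Here $(\theta_i)$ is a Poisson process of rate $2$ on $[0,T']$, and the $Z_i$ are independent free steps of scale $1$. The prefactor is $e^{o(d)}$.

\step{Fourier estimate}
Let $Z^{(1)}$ be a coordinate of a free step of scale $1$, and put
\[\psi(v)=1-\E\cos\big(\sqrt{2dv}\,Z^{(1)}\big)\geq0.\]
By Scheff\'e's lemma, $\sqrt d\,\Theta_1$ converges in total variation to a standard Gaussian. So does $\sqrt d\,Z^{(1)}$, since $E^{1/d}\to1$. Therefore $\varepsilon_d:=\sup_{v\geq0}|\psi(v)-1+e^{-v}|\to0$.

Let $G$ be a standard Gaussian vector in $\R^d$, and $w=|G|^2/2$. By the exponential formula for Poisson processes,
\[\E\big[e^{i\sqrt d\,G\cdot Y}\,\big|\,G\big]=\exp\left(-d\int_{we^{-2T'/d}}^w\psi(v)\frac{\mathrm dv}v\right)>0.\]
By convexity, $r^d\geq\frac d2(r^2-1)$ for $r\geq0$. Also $e^{-d|y|^2/2}=\E e^{i\sqrt d\,G\cdot y}$, and $w$ has the Gamma law of parameter $d/2$. Hence
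\begin{equation}\label{eq:fourier}
\E\,e^{-|x+Y|^d}\leq\frac{e^{d/2}}{\Gamma(d/2)}\int_0^\infty w^{d/2-1}e^{-d\Psi(w)}e^{-w}\,\mathrm dw,\qquad\Psi(w)=\int_{we^{-2d}}^w\psi(v)\frac{\mathrm dv}v\geq0.
\end{equation}

Fix $\kappa>0$. The range $w>\kappa e^{2d}$ contributes at most $e^{-d^2}$ to \eqref{eq:fourier} for large $d$. For $w\leq\kappa e^{2d}$, keeping only $v\geq\kappa$ gives
\[\Psi(w)\geq\Ein(w)-\kappa-\varepsilon_d\ln^+(w/\kappa).\]
The function $g(w)=\frac12\ln w-\Ein(w)$ has derivative $(e^{-w}-\frac12)/w$. It is maximal at $\ln2$, and equals $-\frac12\ln w+O(1)$ at infinity. For large $d$ and $w\leq\kappa e^{2d}$, we thus have
\[w^{d/2-1}e^{-d\Psi(w)}\leq e^{(d-2)(\frac12\ln w-\Psi(w))}\leq e^{(d-2)(g(\ln2)+2\kappa)}.\]
As $\kappa$ is arbitrary, Stirling's formula bounds \eqref{eq:fourier} by
\[e^{d/2}(2e/d)^{d/2}e^{dg(\ln2)+o(d)}=m_de^{o(d)}.\]
This proves \eqref{eq:LLL}.
\end{proof}

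\subsection{Lower bound on the merging rate}

We will use the inequalities
\begin{equation}\label{eq:mgf}
e^{\lambda^2/2-\lambda^4/4d}\leq\E\,e^{\lambda\sqrt d\,\Theta_1}\leq e^{\lambda^2/2}.
\end{equation}
To see them, expand in moments: the middle term is $e^{\lambda^2/2}\,\E\prod_{0\leq j<N}(1+2j/d)^{-1}$, where $N$ is Poisson with mean $\lambda^2/2$. The product lies between $e^{-N(N-1)/d}$ and $1$, and Jensen's inequality gives the lower bound.

We first treat particles that are already unusually close.

\begin{lemma}\label{lem:last}
Suppose that $\tau$ is calm and that $R=|X_\tau|^2/\ell(\tau)^2\leq d^{19/20}$. Then the lines merge by time $\tau+1$ with conditional probability at least $(R+1)^{-d/2}e^{-o(d)}$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(\tau)=1$. Put $\delta=d^{-1/4}$ and $R_j=1+j(1-2\delta)$. The \emph{level} is the least $j\geq0$ such that $|X|^2\leq R_j$. The initial level $n$ satisfies $R_n\leq R+1$ and $n\leq2d^{19/20}$. With probability $e^{-o(d)}$, there are at least $n+1$ jumps in $[\tau,\tau+1]$. We condition on such jump times.

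During this interval, $q(z)\geq e^{-2}/\upsilon_d$ on $B(x,1)\setminus\cC$. At level $0$, a jump merges the lines with probability at least $e^{-1}$. Suppose that the level is $j\geq1$, and that the jumps made since $\tau$, at most $n$ in number, had length at most $1$. We claim that the next jump has length at most $1$ and lowers the level with probability at least
\begin{equation}\label{eq:level}
d^{-3}\left(1-\frac{(1-\delta)^2}{R_j}\right)^{d/2}=d^{-3}\left(\frac{R_{j-1}-\delta^2}{R_j}\right)^{d/2}.
\end{equation}
The product of these bounds over $1\leq j\leq n$ is at least $d^{-3n}R_n^{-d/2}e^{-Cd\delta^2\ln d}$, so the claim implies the lemma.

\step{A target set}
Say that $x$ jumps. Put $\varrho=|X|^2\in{]R_{j-1},R_j]}$ and $b=(1+\varrho-R_{j-1})/2\leq1-\delta$. The ratio $b^2/\varrho$ increases with $\varrho$, so $b^2/\varrho\leq(1-\delta)^2/R_j\leq1/2$. Let $S$ be the set of points $z=m+u$, where $m=x+\theta(y-x)$, $u\perp X$, and
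\[b\leq\theta\varrho\leq b+d^{-2},\qquad(1-1/d)(1-\theta^2\varrho)\leq|u|^2\leq1-\theta^2\varrho.\]
Such points satisfy $|z-x|\leq1$ and $|z-y|^2\leq\varrho-2b+1=R_{j-1}$. Integrating over $\theta$, and using $\varrho\leq d$ and $\upsilon_{d-1}\geq\upsilon_d$, we get
\[|S|\geq cd^{-5/2}\upsilon_d(1-b^2/\varrho)^{d/2}.\]
So \eqref{eq:level} will follow once we know that $|S\cap\cC|\leq|S|/2$.

\step{The target is mostly unexplored}
By Lemma \ref{lem:calm}(1), $\cC$ consists of at most $d^5+n$ balls of radius at most $1.01$, and a set of volume at most $e^{-9d}\upsilon_d=o(|S|)$. Let $B(w,r)$ be one of these balls. It contains neither $x$ nor $y$, and $\theta\in[0,1]$, so
\[|m-w|^2=(1-\theta)|x-w|^2+\theta|y-w|^2-\theta(1-\theta)\varrho\geq r^2-\theta\varrho+\theta^2\varrho.\]
It follows that
\[|z-w|^2\geq r^2+1-\theta\varrho-1/d+2\,u\cdot(m-w)\geq r^2+\delta/2+2\,u\cdot(m-w).\]
Thus $z\in B(w,r)$ requires $u\cdot(m-w)<-\delta/4$, as well as $|m-w|\leq3$. By \eqref{eq:mgf} in dimension $d-1$, this concerns a proportion at most $e^{-cd\delta^2}=e^{-c\sqrt d}$ of the directions of $u$. A union bound over the balls finishes the proof.
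\end{proof}

\begin{proposition}\label{prop:merge}
Suppose that $\tau<\zeta$, $W_\tau\leq d^3$ and $|X_\tau|\leq d^4\ell(\tau)$. Then the lines merge by time $\tau+T$ with conditional probability at least $m_de^{-o(d)}$.
\end{proposition}

\begin{proof}
We follow the process on $[\tau,\tau+5d\ln d]$. Rescale space so that $\ell=1$ at the end of this interval, and use $\sigma=\ell^2\in[\sigma_0,1]$ as the time parameter, where $\sigma_0=d^{-10}$. Jumps then occur at rate $d/\sigma$, and initially $|X|^2\leq d^{-2}$. Put
\[k(\sigma)=2^{-\sigma},\qquad v_1=d^{-1/10},\qquad v(\sigma)=v_1+\int_\sigma^1k,\qquad a=\frac1{2v}\leq d^{1/10}.\]

\step{Effect of one jump}
Consider a calm time, say with $x$ jumping, and let $Z$ be a free step of scale $\sqrt\sigma$. Set $\lambda=2a|X|\sqrt{\sigma/d}$. We claim that, for an absolute constant $C_1$,
\begin{equation}\label{eq:J}
J:=\E\Big[e^{-a(|X+Z|^2-|X|^2)}\mathbf 1_{x+Z\notin\cC}\Big]\geq k\Big(1-\ln k+\frac{\lambda^2}2-a\sigma\Big)-\frac{C_1}{\sqrt d}.
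\end{equation}
With the first axis along $-X$, the exponent equals $\lambda E^{1/d}\sqrt d\,\Theta_1-a\sigma E^{2/d}$. We restrict the expectation to $E\in[1/d,d]$. This event has probability at least $1-2/d$, and on it $E^{2/d}=1+O(\ln d/d)$.

Suppose first that $\lambda\leq d^{1/8}$. By Lemma \ref{lem:calm}(2), \eqref{eq:mgf} and the Cauchy--Schwarz inequality, the steps that land in $\cC$ account for at most $\sqrt{2\eta}\,e^{2\lambda^2}\leq d^{-1/2}$. The lower bound in \eqref{eq:mgf} then gives
\[J\geq\exp\big(\lambda^2/2-a\sigma-Cd^{-1/2}\big)-d^{-1/2}.\]
We deduce \eqref{eq:J} from the tangent inequality $e^y\geq k(1-\ln k+y)$.

Suppose now that $\lambda>d^{1/8}$. With probability at least $1/10$, we have $\sqrt d\,\Theta_1\geq1/2$, $E\in[1/d,d]$ and $x+Z\notin\cC$. So $J\geq\frac1{10}e^{\lambda/4-2a}\geq1+\lambda^2$, which exceeds the right-hand side of \eqref{eq:J}.

\step{A submartingale}
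Define
\[b(\sigma)=d\int_\sigma^1\left(\frac{1-k+k\ln k+C_1d^{-1/2}}{u}+ka\right)\mathrm du\geq0,\]
where $k$ and $a$ are evaluated at $u$. Let $M_\sigma=\exp(-a|X|^2-b)$ before the first time that is not calm, and $M_\sigma=1$ from then on. Since the exponential never exceeds $1$, \eqref{eq:qlow} shows that a jump multiplies $M$ on average by at least $J$. The drift of $M$ at a calm time is therefore at least
\[M\left(-a'|X|^2-b'+\frac d\sigma(J-1)\right).\]
We have $a'=2a^2k$ and $\frac d\sigma\cdot\frac{\lambda^2}2=2a^2|X|^2$. With \eqref{eq:J}, this shows that the drift is non-negative. So $M$ is a bounded submartingale.

Next, we compute
\[\int_0^1\frac{1-k+k\ln k}u\,\mathrm du=\Ein(\ln2)-\frac12,\qquad\int_{\sigma_0}^1ka=\frac12\ln\frac{v(\sigma_0)}{v_1},\qquad v(\sigma_0)=\frac1{2\ln2}+o(1).\]
The term involving $C_1$ contributes $O(\sqrt d\ln d)$ to $b(\sigma_0)$. Hence
\begin{equation}\label{eq:EM}
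\E M_1\geq M_{\sigma_0}\geq(2v_1\ln2)^{d/2}\,e^{d/2-d\Ein(\ln2)-o(d)}.
\end{equation}

\step{Merging}
By \eqref{eq:xi}, $W$ exceeds $d^4$ during our interval with probability at most $e^{-d^2}$. Otherwise, either the lines have merged, or the final time is calm and $M_1=e^{-R/2v_1}$, with $R=|X|^2$. The case $R>d^{19/20}$ contributes at most $\exp(-d^{21/20}/2)$ to $\E M_1$. Both error terms are negligible compared with \eqref{eq:EM}.

If $R\leq d^{19/20}$, we apply Lemma \ref{lem:last}. Since $\max_{y>0}y^{d/2}e^{-y/2v_1}=(v_1d/e)^{d/2}$, the lines merge within one more unit of time with conditional probability at least
\[(R+1)^{-d/2}e^{-o(d)}\geq\left(\frac e{v_1d}\right)^{d/2}e^{-o(d)}M_1.\]
This last lower bound is at most $1$, so it also holds when the lines have already merged. Taking expectations and using \eqref{eq:EM}, we find that the lines merge by time $\tau+5d\ln d+1\leq\tau+T$ with probability at least
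\[\left(\frac e{v_1d}\cdot2v_1\ln2\cdot e^{1-2\Ein(\ln2)}\right)^{d/2}e^{-o(d)}=m_de^{-o(d)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
In view of Proposition \ref{prop:highup}, it remains to show that $\chi_d\geq m_de^{-o(d)}$. Let $\varepsilon'\leq1$ be the lower bound of Proposition \ref{prop:merge}. Let $N\geq8$, and suppose that $r=|X_0|\leq e^N$.

For $n\geq N/4$, we have $\ell(nT)=e^{nd}\geq r$. By \eqref{eq:radii}, Proposition \ref{prop:merge} applies at time $nT$ as soon as $nT<\zeta$ and $W_{nT}\leq d^3$. Now $\sum_{n\leq N}W_{nT}\leq2\sum_{n\leq N}\xi_n$, and \eqref{eq:xi} gives
\[\P\Big(\sum_{n\leq N}\xi_n>Nd^3/16\Big)\leq e^{-N}.\]
Outside this event, at most $N/8$ indices $n\leq N$ satisfy $W_{nT}>d^3$. At least $N/2$ indices $n\in[N/4,N[$ then satisfy $W_{nT}\leq d^3$. Applying Proposition \ref{prop:merge} at these successive stopping times, we obtain
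\[\pi_r(NT)\leq e^{-N}+(1-\varepsilon')^{N/2}.\]
Lemma \ref{lem:link}(2) now gives $\chi_d\geq d\varepsilon'/(2T)=m_de^{-o(d)}$.
\end{proof}

\end{document}
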